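\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{dref}{Definition}[section]
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{remark}[dref]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Absence of Landau levels in a vortex lattice]{Absence of Landau
levels for Bogoliubov--de Gennes operators with a vortex lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogoliubov--de Gennes operators in the plane, with a periodic magnetic
field of non-zero flux and a lattice of vortices, are considered for
$s$-wave pairing, for chiral $p$-wave pairing and for Dirac electrons.
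Their spectrum is proved to be purely absolutely continuous under an
explicit finite-dimensional non-degeneracy condition, with no smallness
assumption. In the $s$-wave case the condition holds for Abrikosov
lattices of any shape and amplitude profile, so that no Landau level
survives. On such a lattice the Fu--Kane model has a flat band if and only
if the chemical potential equals the Zeeman energy. For any number of
vortices per cell, the condition fails only in complex codimension at
least two. An example shows that it cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the spectral type of the Bogoliubov--de Gennes (BdG) operator
\begin{equation}\label{Hs}
H_s=\begin{pmatrix}(-i\nabla-A)^2+V&\Delta\\
\overline{\Delta}&-(-i\nabla+A)^2-V\end{pmatrix}
\end{equation}
on $L^2(\R^2;\CC^2)$, which governs the quasiparticles of a superconductor
threaded by a periodic array of vortices. Here $V$ is real, bounded and
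periodic with respect to a lattice
$\Lambda=\mathbb{Z}\lambda_1+\mathbb{Z}\lambda_2$, and includes the
chemical potential. With $\T=\R^2/\Lambda$, the vector potential is
\begin{equation}\label{flux}
A=A^0+A^1,\qquad A^0(x)=\tfrac12B_0(-x_2,x_1),\qquad B_0|\T|=2\pi N,
\end{equation}
where $N\ge1$ is an integer and $A^1$ is real, periodic and Lipschitz. The
magnetic field is $B=\operatorname{curl}A$. We say that a function $f$ has
\emph{charge} $n\in\mathbb{Z}$ if
\begin{equation}\label{charge}
f(x+\lambda_j)=e^{inA^0(\lambda_j)\cdot x}f(x),\qquad j=1,2.
\end{equation}
The \emph{order parameter} $\Delta$ is a given bounded measurable function
of charge $2$. This corresponds to $2N$ vortices per cell, counted with
sign. A lattice with one vortex per cell takes this form, with $N=1$,
after the cell is doubled. We put $z=x_1+ix_2$ and write $\nabla^2$ for
the Laplacian.

If $\Delta=0$ and $B$, $V$ are constant, the spectrum consists of Landau
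levels, that is, of eigenvalues of infinite multiplicity, or flat bands.
Whether such levels can persist in a vortex lattice is an old question in
the theory of the mixed state. For (\ref{Hs}) the bands were computed in
\cite{NMA}, see also \cite{AFG}. For $d$-wave pairing, Landau levels were
proposed in \cite{GS,And} and rejected in \cite{FT} on the basis of a
singular gauge transformation and numerics.

The question returned with topological superconductors. Flat Majorana
bands were predicted in \cite{Bis} for chiral $p$-wave pairing, but were
not seen in the computations of \cite{LF}. The Fu--Kane model at zero
chemical potential does have a flat band, by an index theorem
\cite{JR,Wei,CPF}, and a flat level was found in \cite{PBA} in a
low-energy model of a Weyl superconductor. Bands of core states are
exponentially narrow when the vortices are far apart, so exact flatness is
hard to exclude numerically. We know of no earlier proof, for any of these
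operators, that all the bands disperse. The existence of self-consistent
vortex lattices is studied in \cite{CS}.

For periodic Schr\"odinger and Dirac operators with zero flux, absolute
continuity is proved by Thomas' method of complex quasimomenta
\cite{Th,BS1,BS2,Sob}, see the survey \cite{Ku}. With non-zero flux in the
plane the method meets an obstruction: the leading part of the operator is
a $\overline\partial$-operator which is not invertible for any
quasimomentum. For the Landau Hamiltonian with a periodic potential,
absolute continuity is known for generic potentials \cite{Kl} and for
special classes \cite{Da1}, and it fails for some non-constant potentials
\cite{Da2}. In a BdG operator the obstruction occurs twice, as a kernel
for the electrons and as a cokernel for the holes. We show that at the
next order $\Delta$ maps the one to the other, through a matrix which does
not depend on the energy, and we determine when this matrix is invertible.

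\subsection{Other operators of BdG type}\label{models}

Write $\Pi=-i\nabla-nA$, with $n=1$ on the upper (electron) components and
$n=-1$ on the lower (hole) components.

Spin-orbit coupling and Zeeman fields, as in \cite{SLTD}, lead to
\begin{equation}\label{Hso}
H_s=\begin{pmatrix}(\Pi+C)^2+V_+&\Delta\\
\overline\Delta&-(\Pi+C)^2-V_-\end{pmatrix}.
\end{equation}
Here $C=(C_1,C_2)$ is a pair of constant Hermitian $r\times r$ matrices,
$V_\pm$ are bounded periodic Hermitian matrices, and $\Delta$ is still
scalar. From now on $H_s$ denotes this more general operator.

Chiral $p$-wave pairing is described by
\begin{equation}\label{Hp}
H_p^{\pm}=\begin{pmatrix}\Pi^2+V&\widehat\Delta_\pm\\
\widehat\Delta_\pm^*&-\Pi^2-V\end{pmatrix},\qquad
\widehat\Delta_\pm=\{\Delta,-i(\partial_1\pm i\partial_2)\},
\end{equation}
where $\{\cdot,\cdot\}$ is the anticommutator. For these two operators we
always assume that $\Delta$ is locally Lipschitz, and we put
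\begin{equation}\label{U}
U=V+B+|\Delta|^2.
\end{equation}

For Dirac electrons the operator is
\begin{equation}\label{HD}
H_D=\begin{pmatrix}\sigma\cdot\Pi-\mu+(m+\kappa)\sigma_3&\Delta\\
\overline\Delta&-\sigma\cdot\Pi+\mu+(m-\kappa)\sigma_3\end{pmatrix},
\end{equation}
where $\sigma_j$ are the Pauli matrices and $\sigma=(\sigma_1,\sigma_2)$.
The chemical potential $\mu$ and the Zeeman energy $m$ are bounded real
periodic functions, and $\kappa\in\R$. For $\kappa=0$ this is the Fu--Kane
model \cite{FK}. In general it describes a Weyl superconductor at momentum
$\kappa$ along the vortex lines.

Each of these operators is a symmetric lower order perturbation of a block
diagonal operator with constant field, and is self-adjoint on the domain
of the latter.

\subsection{Main results}

\medskip
\paragraph{\underline{\it 1.\ Non-degenerate functions}}\ \\
Let $\Theta$ be the space of functions $s$ of charge $2$ with
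$-2i\overline\partial s=2(A_1+iA_2)s$. It is the lowest Landau level of
the Cooper pairs and has dimension $2N$. A bounded function $F$ of charge
$2$ is called \emph{degenerate} if there are $N-1$ points of $\T$, counted
with multiplicity, such that $F$ is orthogonal in $L^2(\T)$ to every
$s\in\Theta$ vanishing at these points. For $N=1$ this simply means
$F\perp\Theta$.\\
{\it Degeneracy is a condition of complex codimension at least two, see
Proposition \ref{generic}.}

\medskip
\paragraph{\underline{\it 2.\ Absolute continuity}}\ \\
Associate with each operator the function
\begin{equation}\label{F}
F=\begin{cases}\Delta&\text{for }H_s\text{ and }H_p^+,\\
U\Delta&\text{for }H_p^-,\\
(\mu-m)\Delta&\text{for }H_D.\end{cases}
\end{equation}
{\it If $F$ is non-degenerate, the spectrum of the operator is purely
absolutely continuous, see Theorem \ref{main}.}

\medskip
\paragraph{\underline{\it 3.\ Flat bands in an Abrikosov lattice}}\ \\
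We call $\Delta$ an \emph{Abrikosov lattice} if $N=1$ and
$\Re(\overline\Delta s)>0$ almost everywhere for some $s\in\Theta$. This
covers the lowest Landau level solutions, and the usual London phase with
an arbitrary positive amplitude, for every shape of the lattice.\\
{\it For an Abrikosov lattice, $H_s$ and $H_p^+$ have purely absolutely
continuous spectrum. If $\mu-m$ does not change sign, $H_D$ has an
eigenvalue if and only if $\mu\equiv m$. If $U$ does not change sign,
$H_p^-$ has an eigenvalue if and only if $U\equiv0$. See Theorem
\ref{abr}, which also treats Ginzburg--Landau order parameters down to one
third of the upper critical field.}

\medskip
\paragraph{\underline{\it 4.\ A Landau level which survives}}\ \\
{\it There are smooth $A$, $V$ and a smooth degenerate
$\Delta\not\equiv0$ for which $0$ is an eigenvalue of (\ref{Hs}) of
infinite multiplicity, see Proposition \ref{example}.}

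\medskip
We do not classify the flat bands for degenerate $F$. Nodal $d$-wave
pairing changes the principal symbol and is not covered.

\subsection{Outline of the paper}

Section \ref{db} treats the $\overline\partial$-operator on $\T$ and the
non-degeneracy condition. Section \ref{sy} gives a uniqueness result for
Dirac systems with large complex quasimomentum. It is applied to the BdG
operators in Section \ref{bdg}. Section \ref{ex} contains the example.

\section{The $\overline\partial$-operator on a torus with magnetic flux}
\label{db}

Functions of charge $n$ are the sections of a smooth Hermitian line bundle
over $\T$. We denote by $H^t$ the Sobolev spaces of such sections, by
$\|\cdot\|_t$ their norms, and by $\|\cdot\|$, $(\cdot|\cdot)$ the norm
and the scalar product of $L^2(\T)$. The dual lattice
$\Lambda^*=\{\gamma;\ \gamma\cdot\Lambda\subset2\pi\mathbb{Z}\}$ is viewed
as a subset of $\CC$, and $e_\gamma(x)=e^{i\gamma\cdot x}$.

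\subsection{Theta functions}
On functions of charge $n$, put $\Pi=-i\nabla-nA$ and
$$
\D=-2i\overline\partial-n(A_1+iA_2),\qquad
\D^*=-2i\partial-n(A_1-iA_2).
$$
Charges add under multiplication and change sign under conjugation. Both
operators obey Leibniz' rule, and
\begin{equation}\label{id}
\D^*\D=\Pi^2-nB,\qquad \D\D^*=\Pi^2+nB,\qquad
\overline{\D f}=-\D^*\overline f .
\end{equation}

Write $A^1_1+iA^1_2=\alpha-2i\overline\partial g$, with $\alpha\in\CC$ and
$g\in C^1(\T)$. For $a\in\CC$ we then have
$$
\D+a=e^{\Phi}\circ(-2i\overline\partial)\circ e^{-\Phi},\qquad
\Phi=n\Big(g-\frac{B_0}{4}|z|^2\Big)+\frac i2(n\alpha-a)\overline z .
$$
So the kernel of $\D+a$ consists of $e^\Phi$ times the theta functions of
order $nN$ with given characteristics. We use the following classical
facts, which are the Riemann--Roch theorem in genus one.
\begin{itemize}
\item For $n>0$ the kernel has dimension $nN$, and its non-zero elements
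have $nN$ zeros in $\T$. Those which vanish at $d<nN$ given points,
counted with multiplicity, form a subspace of dimension $nN-d$.
\item For $n<0$ the kernel is trivial.
\item For $n=0$ it is trivial unless $a\in\Lambda^*$.
\end{itemize}
The transpose of $\D+a$ in charge $n$ is $-(\D-a)$ in charge $-n$. Hence
the Fredholm operator $\D+a:H^1\to L^2$ has index $nN$. The space $\Theta$
is the kernel of $\D$ in charge $2$.

\subsection{Coupling of the charges $1$ and $-1$}
Let $F$ be bounded and of charge $2$. On pairs of charges $(1,-1)$
consider
\begin{equation}\label{PF}
P_F=\begin{pmatrix}\D&0\\ \overline F&\D\end{pmatrix}.
\end{equation}
The family $P_F+a:H^1\to L^2$ is holomorphic and Fredholm of index $0$.
Thus either it is invertible for all $a$ outside a discrete set, or it is
injective for no $a$. We show that the second case occurs exactly when $F$
is degenerate. This is the familiar relation between cohomology and
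semistability for rank two bundles on an elliptic curve \cite{At}. We give
a direct proof, by a Wronskian argument of the kind used for twisted
bilayer graphene in \cite{TKV,BEWZ}.

Assume that $P_F+a$ is never injective. Fix $a\notin\Lambda^*$ and choose
non-zero elements
$$
\phi=(\theta,v)\in\ker P_F,\qquad \phi'=(\theta',v')\in\ker(P_F+a).
$$
By elliptic regularity they belong to $W^{1,p}$ for all $p<\infty$, and
are therefore continuous. The function $\theta v'-v\theta'$ has charge $0$
and
$$
(\D+a)(\theta v'-v\theta')
=-\theta\,\overline F\theta'+\overline F\theta\,\theta'=0,
$$
so it vanishes. If $\phi$ had no zero, we could write $\phi'=f\phi$ with
$0\ne f\in H^1$ of charge $0$. Applying $P_F+a$ would give $(\D+a)f=0$,
which is impossible. Hence $\phi(z_0)=0$ for some $z_0\in\T$.

Since $\D$ is injective in charge $-1$, we have $\theta\not\equiv0$. Thus
$\theta$ has $N$ zeros $z_0,z_1,\dots,z_{N-1}$, listed with multiplicity.
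Let $s\in\Theta$ vanish at $z_1,\dots,z_{N-1}$. Then $s/\theta$ has at
most a simple pole at $z_0$, and it is annihilated by $\D$ elsewhere. Away
from $z_0$,
$$
\overline Fs=-(\D v)\,\frac s\theta
=2i\,\overline\partial\Big(\frac{vs}{\theta}\Big).
$$
The function $vs/\theta$ is periodic, and it is $o(|z-z_0|^{-1})$ because
$v(z_0)=0$. Stokes' formula outside a small disc around $z_0$ gives
$\int_\T\overline Fs\,dx=0$. So $F$ is degenerate.

Conversely, let $F$ be degenerate, with points $z_1,\dots,z_{N-1}$, and
let $a\in\CC$. In charge $1$ there is a non-zero $\theta\in\ker(\D+a)$
vanishing at these points. For every $\theta'\in\ker(\D-a)$ of charge $1$
we have $\theta\theta'\in\Theta$, so that
$\int_\T\overline F\theta\theta'\,dx=0$. By duality
$\overline F\theta\in\ran(\D+a)$, and $P_F+a$ is not injective. This
proves:

\begin{prop}\label{pair}
If $F$ is non-degenerate, $P_F+a$ is invertible for all $a$ outside a
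discrete subset of $\CC$. If $F$ is degenerate, it is injective for no
$a$.
\end{prop}

\subsection{Examples of non-degenerate functions}\label{nd}
Degeneracy depends only on the linear form $\ell_F=(\cdot|F)$ on $\Theta$.
The elements of $\Theta$ which vanish at $N-1$ given points form a
subspace of dimension $N+1$, whose annihilator has dimension $N-1$. These
annihilators form an algebraic vector bundle over the $(N-1)$-th symmetric
power of $\T$, a projective variety of dimension $N-1$. Their union is
therefore a closed algebraic cone of dimension at most $2N-2$.

Let $\rho\ge0$ be bounded and periodic, with $\rho\not\equiv0$. The
antilinear map $s\mapsto\ell_{\rho s}$ from $\Theta$ to its dual is
bijective, since $\ell_{\rho s}(s)>0$ for $s\neq0$. We obtain:

\begin{prop}\label{generic}
The non-degenerate functions are open and dense among the bounded
functions of charge $2$. For $\rho$ as above, $\rho s$ is non-degenerate
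for all $s\in\Theta$ outside an algebraic cone of complex codimension at
least two.
\end{prop}

The functions $\rho s$ include the order parameters commonly used in
computations, for example in \cite{LF}. There one takes
$\Delta=|\Delta|e^{i\varphi}$ with the \emph{London phase}. This means
that the superfluid velocity $j=\nabla\varphi-2A$ satisfies
$$
\operatorname{div}j=0,\qquad \int_\T j\,dx=0,\qquad
\operatorname{curl}j=2\pi\sum_{\nu=1}^{2N}\delta_{z_\nu}-2B ,
$$
where the $z_\nu$ are the vortices. Then $j=(-\partial_2w,\partial_1w)$,
with $w$ a periodic solution of $\nabla^2w=\operatorname{curl}j$. The
function $s=e^{w+i\varphi}$ is bounded, and away from the vortices
$$
\D s=\big(j_1+ij_2-i(\partial_1+i\partial_2)w\big)s=0 .
$$
Hence $s\in\Theta$ and $\overline\Delta s=|\Delta||s|$. For $N=1$, any
$\Delta$ which is non-zero almost everywhere, and whose phase differs from
the London phase by less than $\pi/2$, is thus an Abrikosov lattice.

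Finally, let $0\neq\Delta\in H^1\cap L^\infty$ solve the Ginzburg--Landau
equation
\begin{equation}\label{GL}
\Pi^2\Delta=(2B_c-\beta|\Delta|^2)\Delta ,
\end{equation}
where $\beta>0$ and $B_c>0$ is the upper critical field. Then
$\|\Pi\Delta\|^2<2B_c\|\Delta\|^2$. Assume that $B\ge B_c/3$. In charge
$2$ we have $\D\D^*=\D^*\D+4B\ge4B_c/3$, so the non-zero eigenvalues of
$\D^*\D$ are at least $4B_c/3$. If $\Delta$ were orthogonal to $\Theta$,
we would get
$$
\|\Pi\Delta\|^2=\|\D\Delta\|^2+2(B\Delta|\Delta)\ge2B_c\|\Delta\|^2,
$$
a contradiction. This gives the second statement below. The first one
follows from $\Re\,(s|\rho\Delta)>0$.

\begin{prop}\label{nondeg}
Let $N=1$. If $\Delta$ is an Abrikosov lattice, $\rho\Delta$ is
non-degenerate for every bounded periodic $\rho\ge0$ with
$\rho\not\equiv0$. If $\Delta\ne0$ solves (\ref{GL}) and $B\ge B_c/3$,
then $\Delta$ is non-degenerate.
\end{prop}

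\section{Application to a Dirac system with large quasimomentum}\label{sy}

Let $\phi_1,\phi_2$ be vector functions, each component of which has a
prescribed charge. We consider on $\T$ the system
\begin{equation}\label{sys}
\begin{cases}(P+a)\phi_1=M_2\phi_2,\\ (Q+b)\phi_2=M_1\phi_1,\end{cases}
\qquad P=\D+p,\quad Q=\D^*+q,
\end{equation}
where $a,b\in\CC$, and $p,q,M_1,M_2$ are bounded measurable matrices
compatible with the charges. We look for $(a,b)$ such that (\ref{sys}) has
only the zero solution in $H^1$. The operators $P+a$ and $Q+b$ may have
kernels. We assume only that for one pair $(a,b)$,
\begin{equation}\label{hyp}
\begin{split}
&\eta\in\ker(P+a),\ \ M_2M_1\eta\in\ran(P+a)
\ \Longrightarrow\ \eta=0,\\
&\eta\in\ker(Q+b),\ \ M_1M_2\eta\in\ran(Q+b)
\ \Longrightarrow\ \eta=0.
\end{split}
\end{equation}

We absorb this pair into $p$ and $q$, and study (\ref{sys}) at the point
$(0,\overline\gamma)$, with $\gamma\in\Lambda^*$ large. Since
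\begin{equation}\label{shift}
P\circ e_\gamma=e_\gamma(P+\gamma),\qquad
Q\circ e_\gamma=e_\gamma(Q+\overline\gamma),
\end{equation}
taking $e_\gamma\phi_2$ as the new second unknown gives the equivalent
system
\begin{equation}\label{osc}
P\phi_1=e_{-\gamma}M_2\phi_2,\qquad Q\phi_2=e_\gamma M_1\phi_1 .
\end{equation}
In the plane, with $\overline\partial$ and $\partial$ in place of $P$ and
$Q$, such systems are solved by a Neumann series which converges because
of the oscillating factors. See \cite{Buk,KSS}, and \cite{NRT} for the use
of Sobolev spaces of order $\pm1/2$. Here the series only reduces the
problem to finite dimensions, and we must find the leading term of the
reduced problem.

\subsection{Reduction to the kernels}
The operators $P,Q$ and their adjoints are Fredholm from $H^1$ to $L^2$.
Let $\pi_P,\pi_Q$ be the orthogonal projections onto $\ker P$, $\ker Q$,
and let $R,S$ be the Moore--Penrose inverses of $P,Q$. Thus
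$RP=1-\pi_P$ and $SQ=1-\pi_Q$. The adjoint $R^*$ is the corresponding
inverse of $P^*$, so both $R$ and $R^*$ are bounded from $L^2$ to $H^1$.
The same holds for $S$. Duality and interpolation show that
\begin{equation}\label{RS}
R,S:H^{-1/2}\to H^{1/2}\quad\text{are bounded}.
\end{equation}

A solution $\phi=(\phi_1,\phi_2)\in H^1$ of (\ref{osc}) satisfies
\begin{equation}\label{K}
(1-\mathcal K)\phi=\eta,\qquad
\mathcal K=\begin{pmatrix}0&Re_{-\gamma}M_2\\ Se_\gamma M_1&0\end{pmatrix},
\qquad \eta=\begin{pmatrix}\pi_P\phi_1\\ \pi_Q\phi_2\end{pmatrix}.
\end{equation}
By the Riemann--Lebesgue lemma, $e_{\pm\gamma}M_j$ tends to zero in the
weak operator topology of $L^2$ as $|\gamma|\to\infty$. The inclusions
$H^{1/2}\subset L^2\subset H^{-1/2}$ are compact, so it tends to zero in
norm from $H^{1/2}$ to $H^{-1/2}$. With (\ref{RS}) this gives
\begin{equation}\label{Ksmall}
\|\mathcal K\|_{H^{1/2}\to H^{1/2}}\to0,\qquad|\gamma|\to\infty .
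\end{equation}

\subsection{Averaging over the dual lattice}
As the coefficients are only bounded, we average in the large parameter,
following Haberman and Tataru \cite{HT}. For large $T$, let $\Av_T$ be the
mean over the points $\gamma\in\Lambda^*$ with $T\le|\gamma|\le2T$. Their
number is comparable to $T^2$.

Let $\chi\in C_0^\infty(\R^2)$ be equal to $1$ near a closed fundamental
cell. For $f\in L^2$, the norm $\|e_\gamma f\|_{-1/2}^2$ is comparable to
$$
\int(1+|\xi+\gamma|)^{-1}|\widehat{\chi f}(\xi)|^2\,d\xi .
$$
Since $\sum_{|\gamma|\le2T}(1+|\xi+\gamma|)^{-1}\le CT$ uniformly in
$\xi$, we get
\begin{equation}\label{A1}
\Av_T\ |\gamma|\,\|e_{\pm\gamma}f\|_{-1/2}^2\le C\|f\|^2 .
\end{equation}
If $h\in L^2$ is periodic, Parseval's formula gives
\begin{equation}\label{A2}
\Av_T\ |\gamma|^2\,|(h|e_{\pm\gamma})|^2
\le C\sum_{|\gamma|\ge T}|(h|e_\gamma)|^2\to0,\qquad T\to\infty .
\end{equation}
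We claim that for all $f,g\in L^2$, as $T\to\infty$,
\begin{equation}\label{A3}
\begin{split}
\Av_T\ \big|\overline\gamma\,(Se_\gamma f|e_\gamma g)-(f|g)\big|&\to0,\\
\Av_T\ \big|\gamma\,(Re_{-\gamma}f|e_{-\gamma}g)+(f|g)\big|&\to0 .
\end{split}
\end{equation}
By (\ref{RS}), (\ref{A1}) and the Cauchy--Schwarz inequality, both means
are at most $C\|f\|\|g\|$. We may therefore assume that $f\in H^1$. Then
(\ref{shift}) gives
$$
\overline\gamma\,Se_\gamma f-e_\gamma f=-\pi_Qe_\gamma f-Se_\gamma Qf .
$$
The right hand side tends to $0$ in $L^2$, because $\pi_Q$ and $S$ are
compact and $e_\gamma f$, $e_\gamma Qf$ tend weakly to $0$. This proves
the first limit. The second follows in the same way from
$P\circ e_{-\gamma}=e_{-\gamma}(P-\gamma)$.

We now choose a sequence $\gamma\to\infty$ in $\Lambda^*$ along which the
following estimates hold, uniformly for unit vectors $\eta_1\in\ker P$,
$\eta_2\in\ker Q$, $\zeta_1\in\ker P^*$ and $\zeta_2\in\ker Q^*$:
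\begin{gather}
e_\gamma M_1\eta_1,\ \ e_{-\gamma}M_2\eta_2,\ \
e_\gamma M_2^*\zeta_1,\ \ e_{-\gamma}M_1^*\zeta_2
=\mathcal O(|\gamma|^{-1/2})\ \text{ in }H^{-1/2},\label{B1}\\
(\eta_2|e_\gamma M_2^*\zeta_1),\ \
(\eta_1|e_{-\gamma}M_1^*\zeta_2)=o(|\gamma|^{-1}),\label{B2}\\
\begin{split}
\overline\gamma\,(Se_\gamma M_1\eta_1|e_\gamma M_2^*\zeta_1)
&=(M_2M_1\eta_1|\zeta_1)+o(1),\\
-\gamma\,(Re_{-\gamma}M_2\eta_2|e_{-\gamma}M_1^*\zeta_2)
&=(M_1M_2\eta_2|\zeta_2)+o(1).
\end{split}\label{B3}
\end{gather}
The four kernels are finite-dimensional, so it suffices to treat basis
vectors. The kernels lie in $H^1\subset L^4$, so (\ref{A2}) applies to the
products in (\ref{B2}). Let $\Sigma_1(\gamma)$ be the sum of the finitely
many quantities of type (\ref{A1}) which occur, and $\Sigma_2(\gamma)$ the
sum of those of types (\ref{A2}) and (\ref{A3}). Then $\Av_T\Sigma_1\le C$
and $\Av_T\Sigma_2\to0$. At least half of the points of each annulus
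satisfy $\Sigma_1\le2C$, and one of these satisfies
$\Sigma_2\le2\Av_T\Sigma_2$. These points form the required sequence.

\subsection{The reduced problem}
Let $\gamma$ belong to this sequence, let $\phi\in H^1$ solve (\ref{osc}),
and let $\eta=(\eta_1,\eta_2)$ be as in (\ref{K}). By (\ref{RS}) and
(\ref{B1}), we have
$\|\mathcal K\eta\|_{1/2}=\mathcal O(|\gamma|^{-1/2})\|\eta\|$. Hence, by
(\ref{Ksmall}),
\begin{equation}\label{exp}
\phi=\eta+\mathcal K\eta+r,\qquad
r=(1-\mathcal K)^{-1}\mathcal K^2\eta,\qquad
\|r\|_{1/2}=o(|\gamma|^{-1/2})\|\eta\| .
\end{equation}
Pairing the first equation of (\ref{osc}) with a unit vector
$\zeta_1\in\ker P^*$ gives
$$
0=(\phi_2|e_\gamma M_2^*\zeta_1)
=(\eta_2|e_\gamma M_2^*\zeta_1)
+(Se_\gamma M_1\eta_1|e_\gamma M_2^*\zeta_1)
+(r_2|e_\gamma M_2^*\zeta_1).
$$
The first term on the right is $o(|\gamma|^{-1})\|\eta\|$ by (\ref{B2}).
So is the third, by (\ref{B1}) and (\ref{exp}). Multiplying by
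$\overline\gamma$ and using (\ref{B3}), we find
$$
(M_2M_1\eta_1|\zeta_1)=o(1)\|\eta\| .
$$
The first line of (\ref{hyp}) says that $M_2M_1$, followed by the
projection onto $\ker P^*$, is injective on $\ker P$. Therefore
$\|\eta_1\|=o(1)\|\eta\|$.

Pairing the second equation of (\ref{osc}) with $\zeta_2\in\ker Q^*$ gives
in the same way $(M_1M_2\eta_2|\zeta_2)=o(1)\|\eta\|$, and so
$\|\eta_2\|=o(1)\|\eta\|$. All these estimates are uniform in $\phi$. Far
enough along the sequence we thus have $\eta=0$, and then $\phi=0$.
Restoring $a$ and $b$, we arrive at:

\begin{prop}\label{uniq}
If (\ref{hyp}) holds at $(a,b)$, there is a $\gamma\in\Lambda^*$ such that
the system (\ref{sys}) at $(a,b+\overline\gamma)$ has no non-zero solution
in $H^1$.
\end{prop}

\subsection{Systems of electrons and holes}
Now let each $\phi_j$ consist of a block of $r$ components of charge $1$
and a block of $r$ components of charge $-1$. Assume that
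\begin{equation}\label{struct}
P=\D+c,\quad Q=\D^*+c^*,\quad
(M_2M_1)_{21}=\overline F,\quad (M_1M_2)_{12}=-F .
\end{equation}
Here the same constant $r\times r$ matrix $c$ acts on both blocks, the
indices refer to the blocks, and $F$ is a non-degenerate scalar function
of charge $2$.

Choose a basis of $\CC^r$ in which $c$ is upper triangular. In charge $-1$
the operator $\D+c+a$ is then seen to be injective, so the elements of
$\ker(P+a)$ have the form $(u,0)$. If the first line of (\ref{hyp}) fails,
there are $u\ne0$ of charge $1$ and $v$ of charge $-1$ with
$$
(\D+c+a)u=0,\qquad \overline Fu+(\D+c+a)v=0 .
$$
For the last index $j$ with $(u_j,v_j)\ne0$, this pair belongs to the
kernel of $P_F+c_{jj}+a$. By Proposition \ref{pair}, this happens only for
a discrete set of $a$.

By (\ref{id}), complex conjugation and exchange of the two blocks turn the
second line of (\ref{hyp}) into the first, with $(c,a)$ replaced by
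$(-c^{\mathrm t},-\overline b)$ and $F$ by $-F$. So the second line holds
for $b$ outside a discrete set, and Proposition \ref{uniq} yields:

\begin{prop}\label{eh}
Under (\ref{struct}), with $F$ non-degenerate, there is a pair
$(a,b)\in\CC^2$ for which (\ref{sys}) has no non-zero solution in $H^1$.
\end{prop}

\section{The case of Bogoliubov--de Gennes operators}\label{bdg}

\subsection{Floquet decomposition}
Let $H$ be one of the operators of Subsection \ref{models}, and let
$d\in\{1,2\}$ be its order. By (\ref{flux}) and (\ref{charge}), the two
magnetic translations
$$
(u,v)\mapsto\big(e^{-iA^0(\lambda_j)\cdot x}u(x+\lambda_j),\
e^{iA^0(\lambda_j)\cdot x}v(x+\lambda_j)\big)
$$
commute with each other and with $H$. Hence $H$ is unitarily equivalent to
the direct integral over $k\in\R^2/\Lambda^*$ of the operators
$H(k)=e^{-ik\cdot x}He^{ik\cdot x}$. These act on pairs of charges
$(1,-1)$, with domain $H^d$. They are obtained from $H$ by the
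substitution
\begin{equation}\label{ab}
\D\to\D+a,\quad \D^*\to\D^*+b,\qquad a=k_1+ik_2,\quad b=k_1-ik_2 .
\end{equation}
For $k\in\CC^2$, the numbers $a$ and $b$ are independent.

A direct integral of a real analytic family of self-adjoint operators with
compact resolvent has no singular continuous spectrum \cite{FS}. Moreover,
$H(k)-E:H^d\to L^2$ is a holomorphic family of Fredholm operators of index
$0$. If it is injective for one $k\in\CC^2$, it is invertible outside a
proper analytic subset, and hence for almost every real $k$. Then $E$ is
not an eigenvalue of $H$. This is Thomas' criterion \cite{Th,Ku}:

\begin{prop}\label{thomas}
If for every $E\in\R$ there is a $k\in\CC^2$ such that $H(k)-E$ is
injective, the spectrum of $H$ is purely absolutely continuous.
\end{prop}

\subsection{Reduction to Dirac systems}
Fix $E\in\R$ and assume that the function $F$ of (\ref{F}) is
non-degenerate. So are its non-zero constant multiples. For each operator
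we show that a non-zero $\psi\in\ker(H(k)-E)$ gives a non-zero solution of
a system (\ref{sys}) whose coefficients do not depend on $k$. We write the
formulas for $k=0$; the general case follows from (\ref{ab}). Let $\tau$
be equal to $1$ on the electron components and to $-1$ on the hole
components.

\medskip
\paragraph{\it Case 1: $H_s$.}
Put $c=C_1+iC_2$, $P=\D+c$ and $Q=\D^*+c^*$. By (\ref{id}), the difference
$(\Pi+C)^2-QP$ is a bounded block diagonal matrix. Thus
$$
\tau(H_s-E)=QP+W,\qquad W_{12}=\Delta,\quad W_{21}=-\overline\Delta,
$$
with $W$ bounded. The pair $\phi_1=\psi$, $\phi_2=P\psi$ solves
(\ref{sys}) with $M_2=1$ and $M_1=-W$. So (\ref{struct}) holds with
$F=\Delta$, and Proposition \ref{eh} applies.

\medskip
\paragraph{\it Case 2: $H_D$.}
We have $\sigma\cdot\Pi=\left(\begin{smallmatrix}0&\D^*\\
\D&0\end{smallmatrix}\right)$. For $\psi=(u_1,u_2,v_1,v_2)$, put
$\phi_j=(u_j,v_j)$. The equation $H_D\psi=E\psi$ is then (\ref{sys}), with
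$P=\D$, $Q=\D^*$ and
\begin{equation}\label{MD}
\begin{split}
M_1&=\begin{pmatrix}\mu-m-\kappa+E&-\Delta\\
\overline\Delta&\mu+m-\kappa-E\end{pmatrix},\\
M_2&=\begin{pmatrix}\mu+m+\kappa+E&-\Delta\\
\overline\Delta&\mu-m+\kappa-E\end{pmatrix}.
\end{split}
\end{equation}
The energy cancels in the two entries that matter:
$$
(M_2M_1)_{21}=2(\mu-m)\overline\Delta,\qquad
(M_1M_2)_{12}=-2(\mu-m)\Delta .
$$
So Proposition \ref{eh} applies.

\medskip
\paragraph{\it Case 3: $H_p^-$.}
The vector potential cancels in $\Delta\D^*+\D^*\circ\Delta$ acting in
charge $-1$, so this operator equals $\widehat\Delta_-$. From (\ref{id})
and (\ref{U}) we get
\begin{equation}\label{J}
\tau H_p^-=\begin{pmatrix}\D^*&\Delta\\-\overline\Delta&\D\end{pmatrix}J+U,
\qquad
J=\begin{pmatrix}\D&\Delta\\-\overline\Delta&\D^*\end{pmatrix}.
\end{equation}
For $\psi=(u,v)$, put $(u',v')=J\psi$, $\phi_1=(u,v')$ and
$\phi_2=(u',v)$. These belong to $H^1$, and they solve (\ref{sys}) with
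$P=\D$, $Q=\D^*$ and
$$
M_1=\begin{pmatrix}E-U&-\Delta\\ \overline\Delta&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&-\Delta\\ \overline\Delta&-E-U\end{pmatrix}.
$$
Here $(M_2M_1)_{21}=-2U\overline\Delta$ and $(M_1M_2)_{12}=2U\Delta$, so
Proposition \ref{eh} applies again.

\medskip
\paragraph{\it Case 4: $H_p^+$.}
Now $\widehat\Delta_+=2\Delta\D+(\D\Delta)$, where the function $\D\Delta$
is bounded. Hence $\tau(H_p^+-E)=QP+W$, with $W$ bounded and
$$
P=\begin{pmatrix}\D&0\\-2\overline\Delta&\D\end{pmatrix}=P_{-2\Delta},
\qquad Q=\begin{pmatrix}\D^*&2\Delta\\0&\D^*\end{pmatrix}.
$$
As in Case 1 we obtain (\ref{sys}), with $M_2=1$ and $M_1=-W$. If
$(u,v)\in\ker(Q+b)$, then
$(\overline v,\overline u)\in\ker(P-\overline b)$. By Proposition
\ref{pair}, $P+a$ and $Q+b$ are therefore injective for suitable $a,b$.
Then (\ref{hyp}) holds trivially, and Proposition \ref{uniq} applies.

\medskip
In every case $H(k)-E$ is injective for some $k\in\CC^2$. With Proposition
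\ref{thomas} this proves our main result.

\begin{theo}\label{main}
Let $N\ge1$, let $H$ be one of the operators $H_s$, $H_p^\pm$, $H_D$ of
Subsection \ref{models}, and let $F$ be given by (\ref{F}). If $F$ is
non-degenerate, the spectrum of $H$ is purely absolutely continuous.
\end{theo}

\subsection{Protected bands}
The operator $J$ in (\ref{J}) is that of Jackiw and Rossi \cite{JR}. After
the substitution (\ref{ab}), each of its diagonal entries has index $N$,
and the off-diagonal entries are compact from $H^1$ to $L^2$. So its
kernel has dimension at least $2N$ for every real $k$, as in \cite{Wei}.
Let $(u,v)$ belong to this kernel.

If $\mu\equiv m$, formula (\ref{MD}) shows that $(u,0,0,v)$ is annihilated
by $H_D(k)-\kappa$. If $\Delta$ is locally Lipschitz, then $(u,v)\in H^2$
by elliptic regularity, and for $U\equiv0$ it is annihilated by
$H_p^-(k)$, by (\ref{J}). In both cases we have an eigenvalue which does
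not depend on $k$, hence an eigenvalue of $H$ of infinite multiplicity.

If instead $\mu-m$ or $U$ has one sign and does not vanish identically, we
apply Proposition \ref{nondeg} with $\rho=|\mu-m|$ or $\rho=|U|$. Theorem
\ref{main} now gives the following classification.

\begin{theo}\label{abr}
Let $\Delta$ be an Abrikosov lattice.
\begin{enumerate}
\item $H_s$ and $H_p^+$ have purely absolutely continuous spectrum.
\item Assume that $\mu-m$ does not change sign. If $\mu\not\equiv m$, the
spectrum of $H_D$ is purely absolutely continuous. If $\mu\equiv m$, then
$\kappa$ is an eigenvalue of infinite multiplicity.
\item Assume that $U$ does not change sign. If $U\not\equiv0$, the
spectrum of $H_p^-$ is purely absolutely continuous. If $U\equiv0$, then
$0$ is an eigenvalue of infinite multiplicity.
\end{enumerate}
Statement (1), and statement (2) for constant $\mu$ and $m$, also hold if
$N=1$, $\Delta\ne0$ solves (\ref{GL}), and $B\ge B_c/3$.
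\end{theo}

\begin{remark}
For the Fu--Kane model on an Abrikosov lattice, with $m=0$ and $\mu$
constant, the neutrality point $\mu=0$ is thus the only chemical potential
at which any band is exactly flat. The flat level of \cite{PBA} is derived
for a two-component reduction of (\ref{HD}). By (2), on an Abrikosov
lattice the four-component operator has no exactly flat level for constant
$\mu\neq m$, whatever the value of $\kappa$.
\end{remark}

\section{Study of a degenerate order parameter}\label{ex}

We construct a flat band of (\ref{Hs}) whose electron component has the
form $\D^*f$ with $\D f=0$. Scalar operators with bands of this type
appear in \cite{NV}, see also \cite{SC}. The equations (\ref{AO}) below
are of the kind studied by Ambj{\o}rn and Olesen \cite{AO}.

Let $s_0\ne0$ belong to the space $\Theta$ of the constant field $A^0$.
For small $\epsilon>0$, the implicit function theorem gives a real
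periodic solution of mean zero of
$$
-\nabla^2w=\epsilon^2\Big(|s_0|^2e^{2w}
-\frac1{|\T|}\int_\T|s_0|^2e^{2w}\,dx\Big).
$$
Indeed, $\nabla^2$ is an isomorphism between the subspaces of mean zero in
$C^{2,1/2}(\T)$ and $C^{0,1/2}(\T)$. By elliptic regularity $w$ is smooth.
Put
$$
A^1=\tfrac12(\partial_2w,-\partial_1w),\qquad G=\epsilon e^ws_0 .
$$
Then $B=B_0-\frac12\nabla^2w$, the function $G$ has charge $2$, and
\begin{equation}\label{AO}
\D G=0,\qquad 2B-|G|^2\ \text{ is constant}.
\end{equation}
We choose
\begin{equation}\label{choice}
\Delta=-\D^*G,\qquad V=-3B .
\end{equation}
Since $\D^*$ is injective in charge $2$, we have $\Delta\not\equiv0$. Also
$\Delta\perp\ker\D=\Theta$, so $\Delta$ is degenerate. By (\ref{id}) and
(\ref{AO}),
\begin{equation}\label{G}
\D^*\overline G=0,\qquad \D\overline G=\overline\Delta,\qquad
\D^*\overline\Delta=4B\overline G,\qquad
\Delta\overline G=-\D^*(2B).
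\end{equation}

The identities (\ref{id}) are local, so we may use them for functions on
the plane which do not satisfy (\ref{charge}). For a polynomial $h$, let
$$
f=h(z)\,e^{w/2-B_0|z|^2/4},\qquad u=\D^*f,\qquad v=\overline Gf ,
$$
with $n=1$ for $f$ and $u$, and $n=-1$ for $v$. These are Schwartz
functions. We have $\D f=0$, hence $\D u=2Bf$ and
$\D v=\overline\Delta f$. Using (\ref{G}), we compute
\begin{align*}
(\Pi^2+V)u&=(\D^*\D-2B)u=\big(\D^*(2B)\big)f=-\Delta v,\\
(\Pi^2+V)v&=(\D^*\D-4B)v=\overline\Delta\,\D^*f=\overline\Delta u .
\end{align*}
Thus $(u,v)$ is annihilated by (\ref{Hs}). The map $h\mapsto v$ is
injective, and we have shown:

\begin{prop}\label{example}
For every lattice $\Lambda$ and every $N\ge1$, there are smooth $A$, $V$
and a smooth $\Delta\not\equiv0$ of charge $2$ such that $0$ is an
eigenvalue of (\ref{Hs}) of infinite multiplicity. The non-degeneracy
assumption in Theorem \ref{main} therefore cannot be replaced by
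$F\not\equiv0$.
\end{prop}

\end{document}
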